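# Two long incomparable chains: a short proof, for every excluded minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howard, Streib, Trotter, Walczak and Wang proved that posets with planar cover graphs and without two long incomparable chains have bounded dimension. We give a short proof that does not assume the bounded-height case. Replacing one lemma extends the proof to cover graphs excluding any fixed minor, which confirms a conjecture of the same authors.

## 1. Introduction

All graphs and posets are finite. A poset *excludes* $\mathbf k+\mathbf k$ if it has no two $k$-element chains such that every element of one is incomparable with every element of the other.

**Theorem 1** (Howard, Streib, Trotter, Walczak, Wang [7]). *For every $k\ge1$ there is $d$ such that every poset that excludes $\mathbf k+\mathbf k$ and has a planar cover graph has dimension at most $d$.*

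**Previous work.** I know of two proofs.

- The proof in [7] assumes the theorem of Streib and Trotter [14] that dimension is bounded in terms of height for planar cover graphs. It then builds a consistent system of witnessing paths and an ordered tree, and analyses two families of nested plane regions. With the height bound of Gorsky and Seweryn [4], it gives $d=O(k^6)$.
- Blake, Hodor, Micek, Seweryn and Trotter [1] bound the dimension of a poset with a planar cover graph in terms of its largest standard example. Micek and Wiechert [12, Theorem 3] bound that standard example in terms of $k$. This route is much longer.

**What is new.** Section 3 gives a short proof of Theorem 1. We first show that dimension is bounded if deleting one directed path from the cover graph leaves a graph of bounded treedepth. We then reduce the theorem to that case.

A drawing is used in only one lemma, which involves neither posets nor $k$. The Streib–Trotter theorem becomes a consequence instead of an input. Besides the alternating-cycle description of dimension, we use only two standard facts about sparse graphs, and their short proofs are in the appendix. The resulting value of $d$ is larger than the one from [7].

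Section 4, which is not needed for Theorem 1, replaces the topological lemma and proves the following.

**Theorem 2.** *For all $k,t\geq 1$ there is $d$ such that every poset that excludes $\mathbf k+\mathbf k$ and whose cover graph has no $K_t$ minor has dimension at most $d$.*

This is Conjecture 7.3 of [7], and to my knowledge it was open. Besides the planar case, it was known for $k=2$ [7] and, by combining [10] and [12], for bounded treewidth. The stronger conjecture with standard examples in place of $\mathbf k+\mathbf k$ is listed as open in [2] and is not addressed here.

**Borrowed ideas.** The use of a longest chain and its two sides comes from [7], as do the elementary Lemmas 4 and 7, which we reprove. The induction in Proposition 6 follows the pattern of one in [8]. The two sparsity tools were applied to posets of bounded height in [9, 11]. Lemma 8 adapts Gyárfás's layering argument for overlap graphs [5].

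## 2. Preliminaries

We regard an acyclic digraph $D$ as a poset, with $a\le b$ when there is a directed path from $a$ to $b$. Connectivity, planarity, minors and treedepth refer to the underlying graph.

An *alternating cycle* is a cyclic sequence $(a_1,b_1),\dots,(a_s,b_s)$ of $s\ge2$ incomparable pairs with $a_i\le b_{i+1}$ for all $i$. These $s$ relations are its *links*. A set of incomparable pairs is *reversible* if it contains no alternating cycle. The dimension $\dim(D)$ is the least $d\ge1$ such that $d$ reversible sets cover all ordered incomparable pairs [15]. This has an immediate consequence.

**(∗)** *Let $I$ be a set of incomparable pairs of $D$, and let $D'$ be a subdigraph of $D$. If every alternating cycle in $I$ is also an alternating cycle of $D'$, then $I$ is covered by $\dim(D')$ reversible sets.*

(A pair with a vertex outside $D'$ lies on no alternating cycle in $I$, so it can be put in any of the sets.)

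The empty graph has *treedepth* $0$. For $p\ge1$, a graph has treedepth at most $p$ if each component $X$ has a vertex $v$ such that $X-v$ has treedepth at most $p-1$.

Given an ordering of the vertices of a graph, let $R_r(v)$ be the set of vertices $z$ such that some $v$–$z$ path of length at most $r$ has $z$ as its earliest vertex.

**Fact A** (weak colouring numbers [6]). *For all $t,r$ there is $w$ such that every graph with no $K_t$ minor has a vertex ordering with $|R_r(v)|\le w$ for all $v$.*

**Fact B** (low treedepth colourings [13]). *For all $t,p$ there is $N$ such that every graph with no $K_t$ minor has a vertex colouring with $N$ colours in which every subgraph receiving at most $p$ colours has treedepth at most $p$.*

Both facts apply to planar graphs, with $t=5$.

## 3. Proof of Theorem 1

### 3.1. Jumps between bridges

Let $C$ be a path in a graph $G$, with its vertices ordered by $<$ from left to right. A *bridge* is a component of $G-C$. Its *feet* are its neighbours on $C$.

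A *jump* is a quadruple $(X,x,y,Y)$, where $X\ne Y$ are bridges, $x$ is a foot of $X$, $y$ is a foot of $Y$, and $x<y$. It *leaves* $X$ at $x$ and *enters* $Y$ at $y$. A *tour* is a sequence of jumps $(X_i,x_i,y_i,Y_i)$, $1\le i\le s$, with $Y_i=X_{i+1}$ for $i<s$. A set $J$ of jumps is *good* if every tour in $J$ has $x_1<y_s$.

Each of the following conditions makes $J$ good.

- **(G1)** No bridge is both entered and left by jumps of $J$. Then $s=1$.
- **(G2)** For each $(X,x,y,Y)\in J$, no jump of $J$ leaves $Y$ to the left of $x$. Then $x_1\le\dots\le x_s<y_s$.
- **(G3)** For each $(X,x,y,Y)\in J$, no jump of $J$ enters $X$ to the right of $y$. Then $x_1<y_1\le\dots\le y_s$.

**Lemma 3.** *If $G$ is planar, then $16$ good sets cover all jumps.*

*Proof.* Draw $G$ in the plane. Walk around $C$ along the boundary of a thin neighbourhood, from left to right on the *upper side* and back on the *lower side*. This closed curve crosses each edge between $C$ and a bridge once. Accordingly, we call the end of that edge on $C$ an upper or a lower foot of the bridge. A foot may be both.

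Distinct bridges are disjoint and connected, so their edges do not alternate around the curve. Hence:

- **(P1)** Two distinct bridges do not have four alternating feet on the same side.
- **(P2)** The bridges with feet on both sides can be linearly ordered so that, if $Y$ precedes $X$, then on each side every foot of $Y$ is at most every foot of $X$.

To see (P2), choose an upper and a lower edge from each of $X$ and $Y$. These four edges do not alternate, so the two upper edges have the same left-to-right order as the two lower edges. This holds for every choice, so the order does not depend on the choice.

Fix sides $\sigma,\tau$, and consider the jumps $(X,x,y,Y)$ in which $x$ is a $\sigma$-foot of $X$ and $y$ is a $\tau$-foot of $Y$. Those for which $Y$ has no $\sigma$-foot left of $x$ form a good set by (G2). Those for which $X$ has no $\tau$-foot right of $y$ form a good set by (G3). Let $J$ consist of the rest. For each jump in $J$ there are a $\sigma$-foot $y'$ of $Y$ and a $\tau$-foot $x'$ of $X$ with
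$$y'<x<y<x'.$$
If $\sigma=\tau$, then $J$ is empty by (P1). So let $\sigma\ne\tau$. Then $X$ and $Y$ have feet on both sides, and $Y$ precedes $X$.

Cut the ordered list in (P2) greedily into consecutive blocks $B_1,B_2,\dots$, making each block as long as possible subject to the jumps of $J$ within it forming a good set. Consider a jump $(X,x,y,Y)\in J$ with $Y\in B_i$ and $X\in B_j$, so that $i\le j$.

We claim that $j\le i+2$. Suppose not. By maximality, $B_{i+1}$ together with the first bridge of $B_{i+2}$ carries a tour in $J$ with $y_s\le x_1$. All these bridges lie strictly between $Y$ and $X$. So (P2) gives $y\le y_s\le x_1\le x$, a contradiction.

The jumps of $J$ with $j=i$ form one good set, since a tour of such jumps stays in one block. Those with $j-i\in\{1,2\}$, split according to $j \bmod 3$, form three good sets by (G1). In total we have used $4\cdot2+2\cdot4=16$ sets. ∎

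### 3.2. A directed path plus bounded treedepth

Let $C$ be a directed path in an acyclic digraph $D$. Let $\operatorname{up}(v)$ be the least $c\in C$ with $v\le c$, and let $\operatorname{dn}(v)$ be the greatest $c\in C$ with $c\le v$, when these exist. If $v$ lies in a bridge, then they are feet of that bridge, because a directed path from $v$ to $\operatorname{up}(v)$, or from $\operatorname{dn}(v)$ to $v$, meets $C$ only once.

A relation $a\le b$ *passes through $C$* if $a\le c\le b$ for some $c\in C$. Equivalently, $\operatorname{up}(a)$ and $\operatorname{dn}(b)$ exist and $\operatorname{up}(a)\le\operatorname{dn}(b)$. If $a\le b$ does not pass through $C$, then $a$ and $b$ lie in the same bridge.

**Lemma 4.** *In a shortest alternating cycle within a given set of pairs, at most one link passes through $C$.*

*Proof.* Suppose $a_i\le c\le b_{i+1}$ and $a_j\le c'\le b_{j+1}$, where $i\ne j$ and $c,c'\in C$. By symmetry assume $c\le c'$. Then $a_i\le b_{j+1}$, so $i\ne j+1$, and the pairs with indices $j+1,\dots,i$ (taken cyclically) form a shorter alternating cycle. ∎

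**Lemma 5.** *If $D$ is planar, then $38$ reversible sets cover the incomparable pairs that do not lie within a single bridge.*

*Proof.* By Lemma 4, the pairs $(a,b)$ with $a\in C$ form a reversible set, and so do those with $b\in C$.

Every other pair under consideration has $b\in X$ and $a\in Y$ for distinct bridges $X,Y$. If $\operatorname{dn}(b)$ and $\operatorname{up}(a)$ exist, then $(X,\operatorname{dn}(b),\operatorname{up}(a),Y)$ is a jump, since $a\not\le b$. Form $18$ classes of pairs: one where $\operatorname{up}(a)$ does not exist, one where $\operatorname{dn}(b)$ does not exist, and one for each good set of Lemma 3. Number the bridges arbitrarily, and split each class in two according to whether $X$ or $Y$ has the smaller number.

Suppose one of these $36$ sets contains an alternating cycle. Take a shortest one, with $b_i\in X_i$ and $a_i\in Y_i$. By Lemma 4 we may index it so that no link other than $a_s\le b_1$ passes through $C$. Then $Y_i=X_{i+1}$ for $i<s$, so the numbers of $X_1,\dots,X_s,Y_s$ are strictly monotone. Thus $Y_s\ne X_1$, and the link $a_s\le b_1$ must pass through $C$.

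So $\operatorname{up}(a_s)$ and $\operatorname{dn}(b_1)$ exist, and our class comes from a good set. The jumps of the cycle form a tour in that set with $y_s=\operatorname{up}(a_s)\le\operatorname{dn}(b_1)=x_1$, a contradiction. ∎

**Proposition 6.** *If $D$ is planar and $D-C$ has treedepth at most $p$, then $\dim(D)\le f(p):=39\cdot2^p-38$.*

*Proof.* We use induction on $p$. If $p=0$, then $D$ is a chain. Let $p\ge1$. Since $f(p)=2f(p-1)+38$, by Lemma 5 it suffices to cover the pairs lying within a single bridge by $2f(p-1)$ reversible sets.

Fix a bridge $X$, and choose $v\in X$ such that $X-v$ has treedepth at most $p-1$. By induction, $D'=D[C\cup X]-v$ has dimension at most $f(p-1)$. Split the incomparable pairs $(a,b)$ within $X$ into two classes according to whether $a\le v$.

Consider a link $a_i\le b_{i+1}$ of an alternating cycle in one class. It is witnessed by a directed path in $D[C\cup X]$: take any witnessing path and, if it meets $C$, reroute it along $C$ between its first and last vertices on $C$. This path avoids $v$. Otherwise $a_i\le v\le b_{i+1}$, and the definition of the classes would give $a_{i+1}\le v\le b_{i+1}$. Hence the cycle is an alternating cycle of $D'$.

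By (∗), the pairs within $X$ can be coloured with $2f(p-1)$ colours with no monochromatic alternating cycle. Use the same colours for all bridges. By Lemma 4, a shortest monochromatic alternating cycle would lie within one bridge, so there is none. ∎

### 3.3. Excluding two long incomparable chains

Let $P$ exclude $\mathbf k+\mathbf k$, and let $D$ be its cover graph, directed upwards. Let $C$ be a longest chain of $P$. It is a directed path in $D$.

**Lemma 7.** *If $z_1<\dots<z_m$ and the relation $z_1\le z_m$ does not pass through $C$, then $m<4k$.*

*Proof.* Assume $m\ge2k$. Let $C^-=\{c\in C:c\le z_m\}$ and $C^+=C\setminus C^-$. No element of $C^-$ is $\ge$ any $z_i$, and no element of $C^+$ is $\le$ any $z_i$.

The elements of $C^-$ that are not below $z_k$ are therefore incomparable with all of $z_1,\dots,z_k$, so there are at most $k-1$ of them. Likewise, at most $k-1$ elements of $C^+$ are not above $z_{m-k+1}$. Replacing these elements of $C$ by $z_k,\dots,z_{m-k+1}$ gives a chain. As $C$ is longest, $m-2k+2\le2k-2$. ∎

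*Proof of Theorem 1.* Put $r=4k$ and order the vertices of $D$ as in Fact A. For a vertex $v$, let $H(v)$ consist of $R_r(v)$ together with $\operatorname{up}(v)$ and $\operatorname{dn}(v)$, when they exist. For each $z\in H(v)$ that is joined to $v$ by a directed path of length at most $r$ (in either direction), fix one such path. Let $W(v)$ be the set of vertices on these paths, so $|W(v)|\le(w+2)(r+1)$.

**Claim.** *If $a\le b$, then $D[C\cup W(a)\cup W(b)]$ contains a directed path from $a$ to $b$.*

Suppose first that $a\le b$ does not pass through $C$. Take a directed path from $a$ to $b$. By Lemma 7 it has length at most $r$, so its earliest vertex $z$ in the ordering lies in $R_r(a)\cap R_r(b)$. Thus $W(a)$ contains a directed path from $a$ to $z$, and $W(b)$ contains one from $z$ to $b$.

Otherwise $\operatorname{up}(a)\le\operatorname{dn}(b)$. A directed path from $a$ to $\operatorname{up}(a)$ has length at most $r$, by Lemma 7 applied to the path without its last vertex. So $W(a)$ contains such a path. Dually, $W(b)$ contains a directed path from $\operatorname{dn}(b)$ to $b$. Joining them along $C$ proves the claim.

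Put $p=2(w+2)(r+1)$ and colour $D$ with $N$ colours as in Fact B. Group the incomparable pairs $(a,b)$ by the set $\Sigma$ of colours on $W(a)\cup W(b)$. Since $1\le|\Sigma|\le p$, there are at most $N^p$ groups.

Let $D_\Sigma$ be the subdigraph induced by $C$ and all vertices with colours in $\Sigma$. Then $D_\Sigma-C$ has treedepth at most $p$. By the claim, every alternating cycle in the group of $\Sigma$ is an alternating cycle of $D_\Sigma$. Proposition 6 and (∗) now give
$$\dim(P)\le N^pf(p)\le39\,(2N)^p,$$
which depends only on $k$. ∎

For planar graphs one can take $w=O(r^3)$ [6] and $N=O(p^3\log p)$ [3], which gives $d=2^{O(k^4\log k)}$.

## 4. Excluding a minor

Facts A and B hold for every excluded minor, so only Lemma 3 needs replacing. Fix $t\ge2$, and let $C$ be a path in a graph $G$. Bridges without feet occur in no jump, and we ignore them.

The *span* of a bridge is the shortest subpath of $C$ containing its feet. Two bridges *overlap* if each has a foot in the span of the other. This defines the *overlap graph* on the bridges.

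A family of connected subgraphs is *$m$-rich* in $G$ if there are $t$ members of the family and $m$ further connected subgraphs of $G$, all pairwise disjoint, with each of the former adjacent to each of the latter. A graph with no $K_t$ minor has no $K_{t,t}$ minor, so no family is $t$-rich in it.

**Lemma 8.** *If the family of spans is not $m$-rich, then the bridges can be coloured with $4^mt$ colours so that, in each monochromatic component of the overlap graph, all spans share a vertex.*

*Proof.* We use induction on $m$. If $m=0$, there are no $t$ disjoint spans. As spans are intervals, some set of fewer than $t$ vertices meets them all. Colour each bridge by such a vertex in its span.

Let $m\ge1$, and treat each component of the overlap graph separately. Choose in it a bridge $Z_0$ with the leftmost foot, and divide the component into layers by distance from $Z_0$. Let $\mathcal K$ be a component of layer $i\ge1$. The union $S$ of its spans is a subpath of $C$.

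We claim that there are at most two connected subgraphs $U_1,U_2$ of $G$, disjoint from $S\cup\bigcup\mathcal K$, such that the span of each $X\in\mathcal K$ is adjacent to one of them. If $i=1$, then $Z_0$ alone will do.

Let $i\ge2$, and let $Z_0,\dots,Z_{i-1},X$ be a shortest path in the overlap graph. Suppose that the span of $Z_{j+1}$ lies in $S$ for some $j\le i-2$. Then $Z_j$ has a foot in the span of some $X'\in\mathcal K$. These two bridges are at least two layers apart and so do not overlap. Thus $X'$ has no foot in the span of $Z_j$, and the span of $Z_j$ lies in the interior of the span of $X'$. In particular it lies in $S$. Repeating this down to $j=0$ contradicts the choice of $Z_0$.

Hence $Z_{i-1}$ has a foot outside $S$, as well as a foot in the span of $X$. For each of the at most two components of $C-S$, take the subgraph induced by that component and all bridges of layer $i-1$ with a foot on it. These subgraphs prove the claim.

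Split $\mathcal K$ into $\mathcal K_1,\mathcal K_2$ so that all spans in $\mathcal K_j$ are adjacent to $U_j$. These spans are not $(m-1)$-rich in $G[S\cup\bigcup\mathcal K_j]$, since otherwise we could add $U_j$. By induction, applied to this graph and the path $S$, we can colour $\mathcal K_j$ as required with $4^{m-1}t$ colours. Use four disjoint palettes, according to $j$ and the parity of $i$, and give $Z_0$ a colour from an even palette. ∎

**Lemma 9.** *If $G$ has no $K_t$ minor, then $O(8^tt)$ good sets cover all jumps.*

*Proof.* Put $g_0=t$ and $g_m=2g_{m-1}+4^tt+4$. We show by induction that $g_m$ good sets suffice when the family of bridges is not $m$-rich. The case $m=t$ is the lemma.

If $m=0$, there are fewer than $t$ bridges. Group the jumps by the bridge they leave and apply (G1).

Let $m\ge1$. If $(X,x,y,Y)$ is a jump and $X,Y$ do not overlap, then $Y$ has no foot left of $x$, or $X$ has no foot right of $y$. By (G2) and (G3), two good sets cover these jumps. Next colour the bridges with $4^tt$ colours by Lemma 8. The jumps between bridges of different colours, grouped by the colour of $X$, form $4^tt$ good sets by (G1).

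Any tour of the remaining jumps stays in one monochromatic component $\mathcal K$ of the overlap graph. It therefore suffices to cover the jumps within each $\mathcal K$ by $2g_{m-1}+2$ good sets. Let $z$ lie in all spans of $\mathcal K$. The jumps with $x\le z<y$ form a good set, and so do those with $x<z=y$.

The jumps with $y<z$ are jumps for the path $C'=\{c\in C:c<z\}$ in $G'=G[C'\cup\bigcup\mathcal K]$. Every bridge in $\mathcal K$ is adjacent to the path $C-C'$, so $\mathcal K$ is not $(m-1)$-rich in $G'$. By induction, $g_{m-1}$ good sets cover these jumps. The jumps with $x>z$ are symmetric. ∎

*Proof of Theorem 2.* Repeat Sections 3.2 and 3.3 with Lemma 9 in place of Lemma 3. The constant $38$ becomes $c=2g_t+6$, and $f(p)$ becomes $(c+1)2^p-c$. Nothing else changes. ∎

## Appendix. Proofs of the two standard facts

**Fact A** (following [6]). We partition $V(G)$ into connected parts $V_1,V_2,\dots$. Write $G_i=G-(V_1\cup\dots\cup V_{i-1})$. We maintain the invariant that, for each component $K$ of $G_i$, the earlier parts adjacent to $K$ are pairwise adjacent. There are then fewer than $t$ of them.

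To form $V_i$, choose such a component $K$ and a vertex $u\in K$. For each earlier part adjacent to $K$, take a shortest path in $K$ from $u$ to a neighbour of that part. Let $V_i$ consist of $u$ and these paths. This preserves the invariant. Order the vertices part by part.

Fix $v$. Every vertex of $R_r(v)\cap V_i$ is within distance $r$ of $v$ in $G_i$. Since $V_i$ is a union of at most $t$ shortest paths of $G_i$, there are at most $t(2r+1)$ such vertices.

If there is one, contract every part, and take a shortest path from the part of $v$ to $V_i$ through parts of index at least $i$. This path is induced and has length at most $r$. The earlier neighbours of a part are pairwise adjacent, so the indices along the path have no interior local maximum. As the last index is the smallest, they decrease. Each part has fewer than $t$ earlier neighbours, so at most $t^r$ values of $i$ occur. Thus $w=t^{r+1}(2r+1)$ suffices. ∎

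**Fact B** (following [16]). Apply Fact A with $r=2^p$. Colour greedily with $w$ colours so that each $v$ differs in colour from all other vertices of $R_r(v)$. In a connected subgraph with no path on more than $r$ vertices, the earliest vertex then has a unique colour.

Deleting this vertex from a path shows, by induction on $q\le p$, that a path on $2^q$ vertices receives more than $q$ colours. So a connected subgraph with at most $p$ colours has no path on $r$ vertices, and hence has a uniquely coloured vertex. Delete that vertex and induct on the number of colours to see that the treedepth is at most $p$. ∎
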